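\documentclass[11pt]{article}
\usepackage[scale=.8]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\no}{\noindent}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Limit theorems for superprocesses in random environments\\ with inverse-square correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

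\begin{abstract}
Let $X$ be a super-Brownian motion on $\R^d$, $d\ge3$, in a white-in-time Gaussian environment whose spatial correlation decays like $\kappa|x|^{-2}$. Write $\kappa=a(d-2-a)$ with $0<a<(d-2)/2$. For $a<4(d-2)/(d+6)$, we prove that the survival probability is asymptotic to a constant times $t^{-1-a/2}$, that a Yaglom theorem holds, and that $X$ has a universal diffusive scaling limit with mass factor $\eps^{2+a}$. Branching disappears from the martingale problem of the limit, but not from its law: the limit solves the linear equation of Mueller and Tribe and dies out in finite time. That martingale problem therefore has a continuum of solutions. For $a<2$, we also prove that $t^{-1}\int_0^tX_sds$, started from Lebesgue measure, converges in law to a nondegenerate random multiple of Lebesgue measure. In this range, this answers a question of Fan, Hong and Xiong.
\end{abstract}

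\section{Introduction}\label{s1}

Three facts describe the large-scale behavior of the classical super-Brownian motion $(X_t,t\geq 0)$. It is invariant when time, space and mass are scaled by $\eps^2$, $\eps$ and $\eps^2$. A finite initial mass $m$ survives up to time $t$ with probability asymptotic to $2m/t$. Finally, let $X_0$ be the Lebesgue measure $\lambda$ and consider the occupation measure
\[
Y_t:=\int_0^tX_s\,ds .
\]
Iscoe \cite{Isc} shows that $t^{-1}Y_t$ tends to $\lambda$ if $d\ge3$, and to a random multiple of $\lambda$ if $d=2$. This paper finds the counterparts of the three facts for the superprocess in a random environment of Mytnik \cite{M96}, in the borderline case where the correlations of the environment are scale invariant at infinity.

We write $\la\mu,\phi\ra=\mu(\phi)=\int\phi\,d\mu$, and $M_F$ for the finite measures on $\R^d$ with the weak topology. Given a correlation function $\Gamma$ and a branching rate $\beta$, the martingale problem $MP(\Gamma,\beta)$ asks that for all $\phi\in C_b^2(\R^d)$,
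\begin{align}\label{eMP}
&M_t(\phi)=X_t(\phi)-X_0(\phi)-\int_0^tX_s(\tfrac\Delta2\phi)\,ds\quad\text{be a continuous martingale with}\nonumber\\
&\la M(\phi)\ra_t=\beta\int_0^tX_s(\phi^2)\,ds+\int_0^tds\iint\Gamma(x-y)\phi(x)\phi(y)X_s(dx)X_s(dy).
\end{align}
For the bounded correlation functions considered here it is well posed; see \cite{M96} for finite initial measures and \cite{CRZ} for $X_0=\lambda$. We let $X$ solve $MP(g,1)$, with law $\P_\mu$ when $X_0=\mu$. The environment is a centered Gaussian field $W$ with covariance $g(x-y)(s\wedge t)$.

Suppose that $d\geq 3$ and $g(x)\asymp|x|^{-\alpha}\wedge1$. If $\alpha<2$, Mytnik and Xiong \cite{MX07} prove local extinction in finite time. If $\alpha>2$ and $g$ is small, Chen, Ren and Zhao \cite{CRZ} prove persistence, and Fan, Hong and Xiong \cite{FHX} prove the strong law $t^{-1}Y_t\to\lambda$. For $g=\kappa(1+|x|^2)^{-\alpha/2}$ with $\alpha>2$, Hong, Xiong and Xu \cite{HXX} show that a single critical value of $\kappa$ separates persistence from local extinction.

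Much less is known for $\alpha=2$. By \cite{MX07}, $X_t(\phi)\to0$ in probability for $\phi\in C_c(\R^d)$. By Cao, Rang and Wu \cite{CRW}, the associated polymer is always in strong disorder, although its free energy vanishes at small coupling. The third open problem of \cite{FHX} asks whether $t^{-1}Y_t$ has a nontrivial limit in this case, and proposes to rescale the noise. The rescaled noise has correlation $\kappa|x|^{-2}$ in the limit. For that noise and $\kappa<(d-2)^2/4$, Mueller and Tribe \cite{MT} construct a measure-valued solution of the linear equation
\begin{equation}\label{ePAM}
\partial_tu=\tfrac\Delta2u+u\dot W ,
\end{equation}
that is, of $MP(\kappa|x|^{-2},0)$. They prove uniqueness in law among solutions that satisfy additional first and second moment bounds. Dunlap, Hairer and Li \cite{DHL} study Lipschitz nonlinear versions of \eqref{ePAM} with a logarithmically vanishing coupling. In the present paper the coupling is fixed.\\

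Throughout, $d\ge3$, $0<\kappa<(d-2)^2/4$ and
\[
a=a(\kappa):=\frac{d-2}2-\sqrt{\frac{(d-2)^2}4-\kappa},\qquad\text{so that }\kappa=a(d-2-a).
\]
We assume that $g\in C_b^\infty(\R^d)$ is nonnegative and positive definite, and that for some $C,\gamma>0$,
\begin{equation}\label{eG}
0\le\kappa-|x|^2g(x)\le C|x|^{-\gamma},\qquad x\ne0 .
\end{equation}
An example is $g(x)=\kappa/(1+|x|^2)$. Most of our results also require
\begin{equation}\label{eA}
a<\frac{4(d-2)}{d+6},\qquad\text{equivalently}\qquad\kappa<\frac{16(d+2)}{(d+6)^2}\cdot\frac{(d-2)^2}4 .
\end{equation}
For $d=3,4,5$, this covers the fractions $\frac{80}{81},\frac{24}{25},\frac{112}{121}$ of the range of $\kappa$ in \cite{MT}.

The short-range part of $g$ enters the limits through one constant. Let $q_t(z,z')$ be the heat kernel of $\Delta+g$, and set
\[
k_t(z):=c\,t^{a-d/2}|z|^{-a}e^{-|z|^2/(4t)},\qquad\text{with $c$ chosen so that }\int|z|^{-a}k_t(z)\,dz=1 .
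\]

\begin{lemma}\label{l1}
There is a constant $c_g\in(0,\infty)$ such that $\int|z|^{-a}\,|q_t(0,z)-c_gk_t(z)|\,dz\to0$ as $t\to\infty$.
\end{lemma}

The proof is in Appendix \ref{app}. For mass factors $m_\eps>0$, define
\begin{equation}\label{eS}
X^\eps_t(\phi):=m_\eps X_{t/\eps^2}\big(\phi(\eps\,\cdot)\big),\qquad\text{and assume}\quad\lim_{\eps\downarrow0}\frac{c_gm_\eps}{\eps^{2+a}}=b\in[0,\infty).
\end{equation}
Then $X^\eps$ solves $MP(g_\eps,\beta_\eps)$, where $g_\eps(x)=\eps^{-2}g(x/\eps)$ and $\beta_\eps=m_\eps\eps^{-2}=O(\eps^a)$.

\begin{theorem}[Scaling limit]\label{t1}
Assume \eqref{eA}. Let $X_0^\eps=\mu$, where $\mu\in M_F\setminus\{0\}$ has a bounded density.

\no(a) As $\eps\downarrow0$, $X^\eps$ converges in law in $C([0,\infty),M_F)$ to a process $\cX^b$. Its law depends only on $d,\kappa,b,\mu$, and it solves $MP(\kappa|x|^{-2},0)$ with square integrable martingales.

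\no(b) The laws of $\cX^b$, $b\ge0$, are pairwise distinct. If $b>0$, then $\cX^b$ dies out in finite time a.s.
\end{theorem}

\begin{corollary}[Non-uniqueness]\label{c1}
Under \eqref{eA}, the martingale problem of the linear equation \eqref{ePAM} has a continuum of nonnegative, square integrable solutions with initial value $\mu$ and different laws. In particular, the moment bounds cannot be removed from the uniqueness theorem of \cite{MT}.
\end{corollary}

\begin{remark}
The mechanism can be seen in the second moment. The function $k_t$ solves $\partial_tk=\Delta k+\kappa|z|^{-2}k$ and has mass $ct^{a/2}$, so it is a nonzero solution with zero initial value. Non-uniqueness for this deterministic equation is well known; see \cite{VZ}. In $X^\eps$, two particles born at the same point share their environment, which amplifies their joint weight by $\eps^{-a}$. This compensates the vanishing branching rate $\eps^a$, and $bk_t$ is what remains.
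\end{remark}

\begin{theorem}[Survival probability and Yaglom limit]\label{t2}
Assume \eqref{eA}. There are a constant $A\in(0,\infty)$ and a law $\mathcal Y$ on $M_F\setminus\{0\}$, depending only on $d$ and $\kappa$, such that for every $\mu\in M_F\setminus\{0\}$,
\[
\P_\mu(X_t\ne0)\sim\frac{A\,\mu(1)}{c_g\,t^{1+a/2}}\qquad\text{as }t\to\infty,
\]
and the law of $c_g^{-1}t^{-1-a/2}X_t(\sqrt t\,\cdot)$ given $\{X_t\ne0\}$ converges weakly to $\mathcal Y$.
\end{theorem}

The next theorem concerns the question of \cite{FHX}. It does not need \eqref{eA}, and its hypothesis is automatic when $d\le6$.

\begin{theorem}[Occupation measure]\label{t3}
Assume $a<2$. There is a random variable $\xi$, whose law depends only on $d$ and $\kappa$, such that under $\P_\lambda$,
\[
T^{-1}Y_T(\phi)\Rightarrow\xi\,\la\lambda,\phi\ra\qquad\text{as }T\to\infty,
\]
jointly for any finite family of $\phi\in C_c(\R^d)$. Moreover, $\xi>0$ a.s., $\E\xi=1$ and $0<\Var\xi<\infty$.
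\end{theorem}

So the law of large numbers fails however small $\kappa$ is, and Iscoe's two-dimensional behavior appears in every dimension $d\geq 3$. The proof shows that the randomness of $\xi$ comes from the environment alone.

The upper bound on $a$ in \eqref{eA} tends to $4$ as $d\to\infty$. Our last result shows that this is sharp.

\begin{proposition}\label{p1}
Fix $a>4$, and let $\kappa=a(d-2-a)$ and $g(x)=\kappa/(1+|x|^2)$. For all large $d$, there is $\chi'<1+a/2$ such that $\liminf_{t\to\infty}t^{\chi'}\P_\mu(X_t\ne0)>0$ for every $\mu\in M_F\setminus\{0\}$.
\end{proposition}

The limit in Theorem \ref{t1} cannot be identified by its martingale problem, in view of Corollary \ref{c1}. We show instead that the Laplace functionals form a Cauchy family, by changing the scale $\eps$ on one short time interval after another. This combines Lindeberg's replacement method with the log-Laplace duality of \cite{M96,MX07}. Only moments of order slightly above two are needed. They come from hypercontractivity, as in the work of Caravenna, Sun and Zygouras \cite{CSZ} on the planar KPZ equation.\\

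\no{\bf Conjectures and open problems}:\\

\no(1) We do not know the exact range of validity of Theorems \ref{t1} and \ref{t2} for a fixed $d$. Beyond it, we expect rare favorable regions of the environment to produce a stable-like branching mechanism.\\

\no(2) Does $\cX^b_t$ have compact support for $b,t>0$? What are all the solutions of $MP(\kappa|x|^{-2},0)$?\\

\no(3) The question of \cite{FHX} also includes $d=2$ and larger values of $\kappa$. These cases are not treated here.\\

\no{\bf Organization of the paper}. Section \ref{s2} deduces Theorems \ref{t1} and \ref{t2} from three intermediate results. These are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}. Theorem \ref{t3} is proved in Section \ref{s6}, and Proposition \ref{p1} in Section \ref{s7}.

\section{Proofs of the main theorems}\label{s2}

\subsection{The conditional Laplace transform and three intermediate results}

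Let $p_t$ and $P_t$ be the transition density and the semigroup of a standard Brownian motion $B$. Expectations over Brownian paths are written $\Pi$. If $W$ has correlation function $\Gamma$, the linear flow is the random kernel
\[
Z_{s,t}f(x):=\Pi\Big[f(B_t)\exp\Big(\int_s^tW(dr,B_r)-\tfrac12\Gamma(0)(t-s)\Big)\,\Big|\,B_s=x\Big],\qquad s\le t.
\]
Its mean is $P_{t-s}f(x)$. For bounded Borel $f\ge0$, let $u_s=U_{s,t}f$ be the nonnegative solution of the backward equation $-du_s=(\frac\Delta2u_s-\frac\beta2u_s^2)\,ds+u_s\,W(ds,\cdot)$ with $u_t=f$. In Duhamel form,
\begin{equation}\label{eU}
u_s=Z_{s,t}f-\frac\beta2\int_s^tZ_{s,r}(u_r^2)\,dr .
\end{equation}
By \cite[Theorem 2.15]{MX07} (see also \cite[Section 3.1]{HXX}), the solution of $MP(\Gamma,\beta)$ satisfies
\begin{equation}\label{eL}
\E_\mu\big[e^{-X_t(f)}\,\big|\,W\big]=e^{-\la\mu,U_{0,t}f\ra}.
\end{equation}
The map $U_{s,t}$ depends only on the noise in $[s,t]$, and $U_{s,t}=U_{s,r}U_{r,t}$. By \eqref{eL} it is increasing and concave, and hence $|U_{s,t}f-U_{s,t}f'|\le Z_{s,t}|f-f'|$. We extend it, together with \eqref{eL}, to $[0,\infty]$-valued $f$ by monotone convergence.

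For small $\theta>0$, put
\begin{equation}\label{eP}
\ell:=\frac{2-\theta}{1-\theta},\qquad\kappa':=(\ell-1)\kappa=\frac\kappa{1-\theta},\qquad a':=a(\kappa'),\qquad\tilde a:=\Big(1-\frac\theta2\Big)a',\qquad\vartheta:=\theta-\frac{\tilde a-a}2 .
\end{equation}
Since $da/d\kappa=1/(d-2-2a)$, we have
\[
\tilde a=a+\frac{a(d-2)}{2(d-2-2a)}\,\theta+O(\theta^2).
\]
Condition \eqref{eA} says exactly that the coefficient of $\theta$ is less than $2$. In Sections \ref{s2}--\ref{s5} we may therefore fix $\theta\in(0,1)$ such that
\begin{equation}\label{eP2}
\kappa'<(d-2)^2/4,\qquad a<\tilde a<a'<a+2,\qquad\theta a'<4,\qquad\vartheta>0 .
\end{equation}
This is the only use of \eqref{eA}.

Fix an integer $T\ge1$ and $\mu$ as in Theorem \ref{t1}. We compare two families $(g,m_\eps)$ and $(\hat g,\hat m_\eta)$, possibly equal, which satisfy \eqref{eG} and \eqref{eS} with the same $\kappa$ and $b$. We take $\eps\le\eta$ small. The index $\eps$ always refers to the first family, $\eta$ to the second, and $\sigma$ to either. Thus $g_\sigma$, $\beta_\sigma$, $Z^\sigma$, $U^\sigma$ are defined, $\beta_\sigma\le C\sigma^a$, and $q^\sigma_t$ is the heat kernel of $\Delta+g_\sigma$. By Lemma \ref{l1} and Brownian scaling, for each $t>0$,
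\begin{equation}\label{eK}
\beta_\sigma q_t^\sigma(0,\cdot)\to bk_t\quad\text{in }L^1(|z|^{-a}dz)\text{ as }\sigma\downarrow0 .
\end{equation}

Let $\delta\in(0,1]$. We call a random function $f$ \emph{$\Lambda$-admissible} if it is independent of the noises on $[0,\delta]$ and
\[
0\le f\le\sum_ic_i\,Z^\eta_{\delta,t_i}1
\]
for finitely many deterministic $t_i\in[\delta,\delta+T]$ and $c_i\ge0$ with $\sum_ic_i\le\Lambda$. A deterministic function with values in $[0,\Lambda]$ is an example.\\

\no{\bf Convention on Constants.} The letters $C,C_1$ denote constants that may depend on $d,\theta,T,\mu$ and the two families, but not on $\eps,\eta,\delta$. Except in Lemma \ref{l3}, they may also depend on $\Lambda$.

\begin{lemma}\label{l2}
For $t\le T$, there is a function $n=n_t^\eps$ such that $\E\iint F(x-y)X_t^\eps(dx)X_t^\eps(dy)=\int F(z)n(z)\,dz$ for all $F\ge0$, and
\[
n(z)\le C(|z|+\eps)^a|z|^{2-d}\qquad\text{for }|z|\le1 .
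\]
Moreover, $n_t^\eps\le\bar n_t$, where $\bar n_t$ does not depend on $\eps$ and $\int\bar n_t\le C$.
\end{lemma}

\begin{lemma}\label{l3}
Let $\sigma^2\le\delta\le1$ and let $f$ be $\Lambda$-admissible. Put $H_s=Z^\sigma_{s,\delta}f$ and $u_s=U^\sigma_{s,\delta}f$. For all $s\in[0,\delta]$ and $x\in\R^d$,
\[
\beta_\sigma\E[H_s(x)^2]\le C\Lambda^2\qquad\text{and}\qquad\beta_\sigma\E[H_s(x)^2-u_s(x)^2]\le C\Lambda^{2+\theta}\delta^\vartheta .
\]
\end{lemma}

\begin{proposition}\label{p2}
Fix $t\le T$ and $\delta\le1/2$. Let $f$ be $\Lambda$-admissible; it may depend on $\eps$ and $\eta$. Let $\mathsf X$ be a copy of $X_t^\eps$ independent of $f$ and of the noises. Write $\E_\delta$ for the expectation over the noise on $[0,\delta]$ only. Then
\[
\limsup_{\eps\le\eta,\ \eta\downarrow0}\ \E\Big|\E_\delta e^{-\la\mathsf X,U^\eps_{0,\delta}f\ra}-\E_\delta e^{-\la\mathsf X,U^\eta_{0,\delta}f\ra}\Big|\le C\delta^{1+\vartheta/3}.
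\]
\end{proposition}

\subsection{Proof of Theorem \ref{t1}(a)}

\begin{proof}[Proof of Theorem \ref{t1}(a) assuming Lemma \ref{l2} and Proposition \ref{p2}]
{\it Step 1: finite-dimensional laws.} Fix dyadic times $t_1<\dots<t_m\le T$ and $\phi_i\in C_b^+(\R^d)$. Let $\delta\le 1/2$ be a power of $1/2$ such that each $t_i$ is a multiple of $\delta$, and let $N=T/\delta$. Set $\psi_k=\phi_i$ if $k\delta=t_i$, and $\psi_k=0$ otherwise. Using a noise independent of $X^\eps$, define
\[
f_N=\psi_N,\qquad f_k=\psi_k+U^\eta_{k\delta,(k+1)\delta}f_{k+1},\qquad h_k=\E\exp\Big(-\sum_{j<k}X^\eps_{j\delta}(\psi_j)-X^\eps_{k\delta}(f_k)\Big).
\]
Then $h_N=\E e^{-\sum_iX^\eps_{t_i}(\phi_i)}$. The Markov property and \eqref{eL} give $h_0=\E e^{-\sum_iX^\eta_{t_i}(\phi_i)}$, as well as
\[
h_{k+1}-h_k=\E\Big[e^{-\sum_{j\le k}X^\eps_{j\delta}(\psi_j)}\Big(e^{-\la X^\eps_{k\delta},\,U^\eps_{k\delta,(k+1)\delta}f_{k+1}\ra}-e^{-\la X^\eps_{k\delta},\,U^\eta_{k\delta,(k+1)\delta}f_{k+1}\ra}\Big)\Big].
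\]
Here both flows are driven by noises independent of $X^\eps$ and $f_{k+1}$. After a time shift, $f_{k+1}$ is admissible with $\Lambda=\sum_i\|\phi_i\|_\infty$. Proposition \ref{p2} gives
\[
\limsup_{\eps\le\eta,\ \eta\downarrow0}|h_N-h_0|\le C\delta^{\vartheta/3}.
\]
The left side does not depend on $\delta$, so it is zero. Taking the two families equal, we see that the Laplace functionals converge. Taking them different, we see that the limit depends only on $d,\kappa,b,\mu$.

{\it Step 2: tightness.} Doob's inequality and Lemma \ref{l2} give $\E\sup_{t\le T}X_t^\eps(1)^2\le C$. Let $\phi_R=\phi_1(\cdot/R)$, where $\phi_1\in[0,1]$ is smooth, vanishes for $|x|\le1$ and equals $1$ for $|x|\ge2$. Then $X^\eps_t(\phi_R)+CR^{-2}(T-t)X^\eps_t(1)$ is a nonnegative supermartingale whose initial value tends to $0$ as $R\to\infty$. This proves compact containment.

Let $\zeta_r\in[0,1]$ be continuous, equal to $1$ for $|z|\le r/2$ and to $0$ for $|z|\ge r$. By Lemma \ref{l2}, for $r\le1$,
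\begin{equation}\label{eD}
\E\int_0^Tds\iint\frac{\zeta_r(x-y)}{(|x-y|+\eps)^2}X^\eps_s(dx)X^\eps_s(dy)\le C\int_0^r(y+\eps)^{a-2}y\,dy\le C(r+\eps)^a .
\end{equation}
Split the bracket in \eqref{eMP} into three parts. The branching part has expectation $O(\beta_\eps)$. The part with kernel $g_\eps\zeta_r$ is controlled by \eqref{eD}, since $g_\eps(z)\le C(|z|+\eps)^{-2}$. The part with kernel $g_\eps(1-\zeta_r)$ is Lipschitz in time with constant $Cr^{-2}\|\phi\|_\infty^2\sup_{t\le T}X^\eps_t(1)^2$. Hence the brackets are $C$-tight, and so are the martingales \cite[Theorem VI.4.13]{JS} and the processes $X^\eps(\phi)$. Tightness of $X^\eps$ follows from \cite[Theorem II.4.1]{Per}. With Step 1, we get convergence in law to some $\cX^b$.

{\it Step 3: the martingale problem.} We may assume that the convergence is almost sure. By \eqref{eG}, $g_\eps(1-\zeta_r)\to\kappa|z|^{-2}(1-\zeta_r)$ uniformly, so the third part of the bracket converges. By Fatou's lemma, \eqref{eD} holds for $\cX^b$ with $\eps=0$. Letting $r\downarrow0$, we find that the brackets converge in probability, uniformly on $[0,T]$, to
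\[
\kappa\int_0^tds\iint|x-y|^{-2}\phi(x)\phi(y)\,\cX^b_s(dx)\cX^b_s(dy),
\]
and that this limit is integrable. Limits of continuous local martingales are local martingales \cite[Proposition IX.1.17]{JS}. Apply this to $M(\phi)$ and to $M(\phi)^2-\la M(\phi)\ra$ to finish the proof.
\end{proof}

\subsection{Proofs of Theorem \ref{t2} and Theorem \ref{t1}(b)}

\begin{proof}[Proof of Theorem \ref{t2} assuming Lemma \ref{l3}]
Put $\chi=1+a/2$ and $c_t=1/(c_gt^\chi)$. We use $\eps=t^{-1/2}$ and $m_\eps=c_t$, so that $b=1$. Let $U$ be the flow of $MP(g,1)$, and set $F_t(c)=\E U_{0,t}c(0)$ for constants $c\in[0,\infty]$. Scaling gives
\begin{equation}\label{eSc}
\E U_{0,t}\big(c_tf(\eps\,\cdot)\big)(x)=c_t\,\E U^\eps_{0,1}f(\eps x).
\end{equation}
The function $F_t$ is increasing and concave. By \eqref{eU} and stationarity, for finite $c$,
\begin{equation}\label{eF}
F_t(c)=c-\frac12\int_0^t\E\big[(U_{0,s}c(0))^2\big]\,ds .
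\end{equation}
Hence $\partial_tF_t\le-F_t^2/2$ and $F_t(\infty)\le2/t$. Since $U_{0,t}$ is concave and independent of $U_{t,t+s}c$, Jensen's inequality gives
\begin{equation}\label{eJ}
F_{t+s}(c)\le F_t(F_s(c)).
\end{equation}

{\it Step 1.} We claim that $\cU(f):=\lim_{\eps\downarrow0}\E U^\eps_{0,1}f(0)$ exists for $f\in C_b^+(\R^d)$ and does not depend on $g$. Fix $s\in(0,1)$. Apply Theorem \ref{t1}(a) with the initial densities $yp_s$, $y>0$. By \eqref{eL}, the variables $\la p_s,U^\eps_{s,1}f\ra$ converge in law. They are bounded by $\la p_s,Z^\eps_{s,1}f\ra$, which is a conditional mean of the superprocess and is therefore bounded in $L^2$ by Lemma \ref{l2}. So their means converge. By \eqref{eU} and Lemma \ref{l3}, these means are within $C\|f\|_\infty^2s$ of $\E U^\eps_{0,1}f(0)$. The claim follows by letting $s\downarrow0$.

We have $\E[(Z^\eps_{1-s,1}1(x))^2]=\int q^\eps_s(0,z)\,dz$; see \eqref{e2pt} below. So \eqref{eU}, \eqref{eK} and Lemma \ref{l3} give
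\[
c-Cc^2\le\cU(c)\le c-\frac{c^2}2\int_0^1\!\!\int k_s(z)\,dz\,ds+Cc^{2+\theta}.
\]
Thus there are $c_*>0$ and $\varsigma<1$ with $0<\cU(c_*)<\varsigma c_*$.

{\it Step 2.} We show that $M(t):=F_t(\infty)/c_t$ is bounded for large $t$. By \eqref{eSc}, $F_t(c_*c_t)\le\varsigma c_*c_t$ for $t\ge t_0$. Monotonicity and concavity then give $F_t(c)\le\varsigma\max(c,c_*c_t)$ for all $c$. Iterating \eqref{eJ},
\[
F_{(N+1)t}(\infty)\le\max\big(\varsigma^NF_t(\infty),\,c_*c_t\big).
\]
Choose $N\geq 1$ with $\varsigma^N(N+1)^\chi\le1$. Then $M((N+1)t)\le\max(M(t),c_*(N+1)^\chi)$ for $t\ge t_0$. As $M$ is bounded on $[t_0,(N+1)t_0]$, it is bounded on $[t_0,\infty)$.

{\it Step 3.} Let $A:=\lim_{c\to\infty}\cU(c)>0$. By \eqref{eSc}, $\liminf_{t\to\infty}M(t)\ge A$, so $A<\infty$. For fixed $s>0$ and large $t$, Step 2 and \eqref{eJ} give
\[
M((1+s)t)\le(1+s)^\chi\,\frac{F_t(Cs^{-\chi}c_t)}{c_t}\longrightarrow(1+s)^\chi\,\cU(Cs^{-\chi})\le(1+s)^\chi A .
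\]
Therefore
\begin{equation}\label{eM}
F_t(\infty)\sim Ac_t .
\end{equation}

{\it Step 4.} By the flow property, $U_{0,t}\infty$ decreases in $t$. Letting $c\to\infty$ in \eqref{eF} between the times $t/2$ and $t$, we get $\E[(U_{0,t}\infty(0))^2]\le4F_{t/2}(\infty)/t=o(c_t)$. Since $0\le y-(1-e^{-y})\le y^2$, formula \eqref{eL} shows that, uniformly over $[0,\infty]$-valued $h$,
\[
\E_\mu\big[1-e^{-X_t(h)}\big]=\la\mu,\E U_{0,t}h\ra+o(c_t).
\]
The choice $h=\infty$ gives the asymptotics of $\P_\mu(X_t\ne0)$.

Now take $h=c_tf(\eps\,\cdot)$, where $f\geq 0$ is bounded and uniformly continuous. By stationarity,
\[
|\E U^\eps_{0,1}f(\eps x)-\E U^\eps_{0,1}f(0)|\le\|f(\cdot+\eps x)-f\|_\infty .
\]
So by \eqref{eSc}, the conditional Laplace functional of $c_tX_t(\sqrt t\,\cdot)$ at $f$ tends to $1-\cU(f)/A$. The conditional mean measures converge weakly to $A^{-1}p_1(x)dx$, which gives tightness. Hence the conditional laws converge. The limit does not charge $0$, because $\cU(c)\to A$ as $c\to\infty$.
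\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(b)]
Keep the above notation, and let $b>0$. With $m_\eps=b\eps^{2+a}/c_g$, the flow is $f\mapsto b^{-1}U^\eps(bf)$. Jensen's inequality and \eqref{eM} give $\E e^{-c\cX^b_t(1)}\ge\exp(-A\mu(1)/(bt^\chi))$ for all $c>0$. Thus $\P(\cX_t^b=0)\to1$ as $t\to\infty$. The nonnegative martingale $\cX^b(1)$ is absorbed at $0$, so $\cX^b$ dies out.

By concavity, $b^{-1}U^\eps_{0,1}(bc)$ is nonincreasing in $b$. So $\E e^{-c\cX^b_1(1)}$ is nondecreasing in $b\in[0,\infty)$, and it suffices to separate two values $0<b<b'$. Suppose that their laws agree. The variables $b^{-1}\la\mu,U^\eps_{0,1}(bc)\ra$ and $b'^{-1}\la\mu,U^\eps_{0,1}(b'c)\ra$ are ordered and bounded in $L^2$, and the expectations of their negative exponentials have the same limit. Hence their difference tends to $0$ in $L^1$. This means that $\cU(bc)/b=\cU(b'c)/b'$. Letting $c\to\infty$ gives $A/b=A/b'$, a contradiction.
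\end{proof}

\section{Moment formulas and preliminary bounds}\label{s3}

Let $q^\Gamma_t$ be the heat kernel of $\Delta+\Gamma$. The midpoint and the difference of two independent Brownian motions are independent. The difference has generator $\Delta$, and we denote it by $D$. Therefore
\begin{equation}\label{e2pt}
\E\big[Z_{0,t}(x,y)Z_{0,t}(x',y')\big]=p_{t/2}\Big(\frac{y+y'}2-\frac{x+x'}2\Big)\,q^\Gamma_t(x-x',y-y').
\end{equation}
Set $\omega^\sigma_s(z):=1+(|z|+\sigma)^{-s}$. We will often use the elementary bound
\begin{equation}\label{eE}
P_r\big[(|\cdot|+\sigma)^{-s}\big](z)\le C(|z|+\sigma+\sqrt r)^{-s},\qquad0<s<d,\quad\sigma\ge0 .
\end{equation}

\begin{lemma}\label{l4}
Let $0<\kappa_0<(d-2)^2/4$, $\sigma\ge0$ and $0\le\Gamma(z)\le\kappa_0|z|^{-2}\wedge C\sigma^{-2}$. Put $w_t(z)=\big(1+\frac{\sqrt t}{|z|+\sigma}\big)^{a(\kappa_0)}$. For all $t>0$,
\[
q_t^\Gamma(z,z')\le Cw_t(z)w_t(z')\,p_{Ct}(z-z')\qquad\text{and}\qquad\int q_t^\Gamma(z,z')\,dz'\le Cw_t(z).
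\]
\end{lemma}

\begin{proof}
For $\sigma=0$ and $\Gamma=\kappa_0|z|^{-2}$, the first inequality is the theorem of Liskevich--Sobol \cite{LS} and Milman--Semenov \cite{MS}; see \cite[Theorem 2.1]{KMV}. The kernel is monotone in $\Gamma$, so we may assume $\sigma>0$. If $t\le4\sigma^2$, then $q^\Gamma_t\le Cp_{2t}$. Otherwise, use the bound $Cp_{2\sigma^2}$ on the first and last time intervals of length $\sigma^2$, and the bound for $\sigma=0$ in between. At each end,
\[
p_{2\sigma^2}(z-y)\,p_{Ct}(y-y')\le C_1\,p_{4\sigma^2}(z-y)\,p_{C_1t}(z-y'),
\]
and \eqref{eE} turns the weight $(1+\sqrt t/|y|)^{a(\kappa_0)}$ into $Cw_t(z)$. The second inequality follows from $P_{Ct}w_t\le C$.
\end{proof}

Take $\kappa_0=\kappa$. We have $\beta_\sigma w_t(0)\le C(\sigma+\sqrt t)^a$. As $2a<d$, \eqref{eE} gives
\begin{equation}\label{eB}
\beta_\sigma w_t(0)\int w_t(z)\,\omega^\sigma_a(z)\,p_{Ct}(z)\,dz\le C_1,\qquad0<t\le1 .
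\end{equation}

We need two standard facts about Gaussian chaos. Let $G$ be a centered Gaussian field with bounded covariance $O$ on a space with a finite measure $\fm$, and let $\Psi_O=\int e^{G(v)-O(v,v)/2}\,\fm(dv)$. The Ornstein--Uhlenbeck operator with correlation $(\ell-1)^{-1/2}$ maps $\Psi_{(\ell-1)O}$ to $\Psi_O$. So Nelson's hypercontractivity \cite[Theorem 1.4.1]{Nua} gives
\begin{equation}\label{eH}
\|\Psi_O\|_\ell^2\le\iint e^{(\ell-1)O}\,d\fm\,d\fm .
\end{equation}
Kahane's interpolation \cite{Kah}, that is, Gaussian integration by parts along the segment from $O$ to $O'$, gives for $\Phi\in C_b^2(\R)$
\begin{equation}\label{eKa}
|\E\Phi(\Psi_O)-\E\Phi(\Psi_{O'})|\le\tfrac12\|\Phi''\|_\infty\iint|O-O'|\,e^{O\vee O'}\,d\fm\,d\fm .
\end{equation}

\begin{lemma}\label{l5}
Let $f$ be $\Lambda$-admissible and $H_s=Z^\sigma_{s,\delta}f$. For $s\in[0,\delta]$ and deterministic $\nu\in M_F$,
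\[
\E[H_s(x)H_s(y)]\le C\Lambda^2\omega^\sigma_a(x-y),\qquad\|\la\nu,H_s\ra\|_\ell^2\le C\Lambda^2\cE^\sigma(\nu),
\]
where $\cE^\sigma(\nu):=\iint\omega^\sigma_{a'}(x-y)\,\nu(dx)\nu(dy)$ and $C$ does not depend on $\Lambda$.
\end{lemma}

\begin{proof}
We have $H_s\le\sum_ic_iZ^\sigma_{s,\delta}Z^\eta_{\delta,t_i}1$. Since $\eta\ge\sigma$, the correlation function of the noise is at all times at most
\[
\bar g_\sigma(z):=\kappa|z|^{-2}\wedge C\sigma^{-2}.
\]
So the first quantity is at most $\Lambda^2\Pi_{x-y}\exp\int_0^{T+1}\bar g_\sigma(D_r)\,dr$. By Minkowski's inequality and \eqref{eH}, the second is at most
\[
\Lambda^2\iint\Pi_{x-y}\exp\Big((\ell-1)\int_0^{T+1}\bar g_\sigma(D_r)\,dr\Big)\nu(dx)\nu(dy).
\]
Apply Lemma \ref{l4} with $\kappa_0=\kappa$ and $\kappa_0=\kappa'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
Expanding \eqref{eL} to second order gives
\[
\E[X^\eps_t(\phi)^2]=\E\big[\la\mu,Z^\eps_{0,t}\phi\ra^2\big]+\beta_\eps\int_0^t\big\la\mu P_s,\E[(Z^\eps_{s,t}\phi)^2]\big\ra\,ds .
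\]
By polarization and \eqref{e2pt},
\[
n(z)=\iint q^\eps_t(x-y,z)\,\mu(dx)\mu(dy)+\beta_\eps\,\mu(1)\int_0^tq_s^\eps(0,z)\,ds .
\]
Let $|z|\le1$. The image of $\mu\otimes\mu$ under the difference map has a bounded density. So by Lemma \ref{l4} and $2a<d-2$, the first term is at most $C|z|^{-a}\le C|z|^{a+2-d}$. The second is at most
\begin{align*}
C\int_0^t(\eps+\sqrt s)^a\Big(1+\frac{\sqrt s}{|z|}\Big)^ap_{Cs}(z)\,ds
&\le C(\eps+|z|)^a\int_0^\infty\Big(1+\frac{\sqrt s}{|z|}\Big)^{2a}p_{Cs}(z)\,ds\\
&=C(\eps+|z|)^a|z|^{2-d},
\end{align*}
where the last integral converges because $2a<d-2$. To define $\bar n_t$, replace $g_\eps$ by $\kappa|z|^{-2}$ in the first term, and replace the second term by $C\int_0^t(1+\sqrt s/|z|)^ap_{Cs}(z)\,ds$. Both have integral at most $C$.
\end{proof}

\section{Estimates of the nonlinear term}\label{s4}

In this section we drop the index $\sigma$ from $\beta$, $Z$, $U$ and $q$.

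\subsection{Proof of Lemma \ref{l3}}

The first inequality follows from Lemma \ref{l5} and $\beta\,\omega_a^\sigma(0)\le C$. For the second, a direct use of H\"older's inequality would lose a power of $\sigma$. We avoid this by conditioning on the small scales.

Fix $s,x$ and write $H=H_s(x)$, $u=u_s(x)$. For $\tau\in\{\sigma^2,2\sigma^2,4\sigma^2,\dots\}$ with $\tau<\delta-s$, put
\[
V_\tau=\frac\beta2\int_{s+\tau}^{(s+2\tau)\wedge\delta}Z_{s,r}(H_r^2)(x)\,dr .
\]
Let $V_0$ be the same integral over $[s,(s+\sigma^2)\wedge\delta]$. By \eqref{eU}, $H-u\le H\wedge(V_0+\sum_\tau V_\tau)$. Since $H\wedge V\le H^{1-\theta}V^\theta$,
\begin{equation}\label{e41}
H^2-u^2\le2H(H-u)\le2H^{2-\theta}V_0^\theta+2\sum_\tau H^{2-\theta}V_\tau^\theta .
\end{equation}
Note that $\ell(1-\theta)=2-\theta$. H\"older's inequality, Lemma \ref{l5} with $\nu=\delta_x$, and $\E V_0\le C\Lambda^2\sigma^2$ give
\[
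\beta\,\E[H^{2-\theta}V_0^\theta]\le\beta\,\|H\|_\ell^{2-\theta}(\E V_0)^\theta\le C\Lambda^{2+\theta}\sigma^{a-\tilde a+2\theta}=C\Lambda^{2+\theta}\sigma^{2\vartheta}.
\]

For the other terms, condition on the measure $\nu=Z_{s,s+\tau}(x,\cdot)$. It is independent of $f$ and of the noise after time $s+\tau$. We have $H=\la\nu,H_{s+\tau}\ra$ and $\E[V_\tau\,|\,\nu]\le C\Lambda^2\tau\,\nu(1)$. So
\[
\E[H^{2-\theta}V_\tau^\theta\,|\,\nu]\le C\Lambda^{2+\theta}\tau^\theta\,\cE^\sigma(\nu)^{1-\theta/2}\,\big(\nu(1)^2\big)^{\theta/2}.
\]
The right side is homogeneous of degree two in $\nu$, so second moments suffice to bound its mean. By \eqref{e2pt}, Lemma \ref{l4} and $a+a'<d$,
\[
\beta\,\E[\nu(1)^2]\le C\tau^{a/2},\qquad\beta\,\E[\cE^\sigma(\nu)]=\beta\int q_\tau(0,z)\,\omega^\sigma_{a'}(z)\,dz\le C\tau^{(a-a')/2}.
\]
A second use of H\"older's inequality gives
\[
\beta\,\E[H^{2-\theta}V_\tau^\theta]\le C\Lambda^{2+\theta}\tau^{\theta+(a-\tilde a)/2}=C\Lambda^{2+\theta}\tau^\vartheta .
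\]
Sum over $\tau\le\delta$ in \eqref{e41} and use $\vartheta>0$. \qed

\subsection{Variance bounds}

In the setting of Proposition \ref{p2}, define
\begin{equation}\label{ePL}
\Psi:=\la\mathsf X,Z_{0,\delta}f\ra,\qquad L:=\Psi-\la\mathsf X,U_{0,\delta}f\ra .
\end{equation}
Let $\Var_\delta$ be the variance under $\E_\delta$.

\begin{lemma}\label{l6}
We have $\E\Var_\delta\Psi\le C\delta\log(1/\delta)$ and $\E\Var_\delta L\le C\delta^{1+\vartheta}$.
\end{lemma}

\begin{proof}
Write $H_r=Z_{r,\delta}f$ and $u_r=U_{r,\delta}f$, and let $x_r$ be the density of $\mathsf XP_r$.

{\it Step 1: the Clark--Ocone formula.} We may assume that $f$ is bounded, and replace $u^2/2$ in the equation by the Lipschitz function $N(u)=\int_0^u(y^+\wedge m)\,dy$. Indeed, the bounds below are uniform in both truncations. They can be removed by monotone limits, first $m\to\infty$ and then in $f$, with domination by $\Psi\in L^2$.

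With $\mathsf X$ and $f$ frozen, the solution of an equation with $C^1$ Lipschitz coefficients is Malliavin differentiable, and its derivative solves the linearized equation (cf.\ \cite[Section 2.4]{Nua}). Denote by $\cD_{r,z}$ the kernel of the derivative with respect to $\dot W(r,z)$. Then
\[
\cD_{r,z}\Psi=(\mathsf XZ_{0,r})(z)\,H_r(z),\qquad\cD_{r,z}\la\mathsf X,u_0\ra=(\mathsf XZ^\dagger_{0,r})(z)\,u_r(z).
\]
Here $Z^\dagger$ is defined like $Z$, but the path is killed at rate $\beta N'(u_s(B_s))\le\beta H_s(B_s)$. Hence $0\le\cD_{r,z}L\le\cD_{r,z}\Psi$, and
\begin{equation}\label{e42}
\cD_{r,z}L\le(\mathsf XZ_{0,r})(z)\,(H_r-u_r)(z)+\beta\int_0^rds\int(\mathsf XZ_{0,s})(y)\,H_s(y)\,Z_{s,r}(y,z)\,H_r(z)\,dy .
\end{equation}
Let $K_r(z)$ be the average of $\cD_{r,z}L$ over the noise on $[0,r]$. The Clark--Ocone formula in reversed time gives
\begin{equation}\label{e43}
\Var_\delta L=\E_\delta\int_0^\delta dr\iint g_\sigma(z-z')K_r(z)K_r(z')\,dz\,dz',\qquad0\le K_r\le x_rH_r .
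\end{equation}
The same identity holds for $\Psi$, with $x_rH_r$ in place of $K_r$.

{\it Step 2: the variance of $\Psi$.} For $s\in\{a,\tilde a\}$ we have $2+s<d$. By Lemma \ref{l2} and \eqref{eE},
\begin{equation}\label{e44}
\E\iint\omega^\eps_{2+s}(z-z')\,x_r(z)x_r(z')\,dz\,dz'=\int n\,P_{2r}\omega^\eps_{2+s}\le C+C\int_0^1(y+\sqrt r)^{a-s-1}dy .
\end{equation}
Since $\sigma\ge\eps$, we have $g_\sigma\omega_a^\sigma\le C\omega^\eps_{2+a}$. Lemma \ref{l5} and \eqref{e44} with $s=a$ give $\E\Var_\delta\Psi\le C\int_0^\delta\log(1/r)\,dr$, which is the first assertion.

{\it Step 3: the mean of $K_r$.} We claim that for some $C_1\ge1$,
\begin{equation}\label{e45}
\E[K_r(z)\,|\,\mathsf X]\le C\delta\,x_{C_1r}(z).
\end{equation}
Note that $x_{r'}\le Cx_{C_1r}$ for $r\le r'\le C_1r$. By \eqref{eU} and $\beta\E H_s^2\le C$, the first term of \eqref{e42} has conditional mean at most $C\delta x_r(z)$.

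In the second term, $\mathsf XZ_{0,s}$ is independent of the other factors, and $H_s=Z_{s,r}H_r$. Put $t=r-s$. By \eqref{e2pt} and Lemmas \ref{l4} and \ref{l5},
\begin{align*}
\beta\,\E[H_s(y)Z_{s,r}(y,z)H_r(z)]&\le C\beta\,w_t(0)\int p_{t/2}(z-y-\tfrac v2)\,p_{Ct}(v)\,w_t(v)\,\omega^\sigma_a(v)\,dv\le Cp_{C_1t}(z-y).
\end{align*}
The last step uses $p_{t/2}(z-y-\frac v2)\,p_{Ct}(v)\le Cp_{C_1t}(z-y)\,p_{2Ct}(v)$ and \eqref{eB}. So the second term has conditional mean at most $C\int_0^rx_{s+C_1(r-s)}(z)\,ds$. This proves \eqref{e45}.

{\it Step 4: interpolation on each scale.} Let $\rho$ run over $\eps,2\eps,4\eps,\dots$, and let $S_{y,\rho}$ be the ball with center $y$ and radius $\rho$. Since $g_\sigma(z)\le C\sum_\rho\rho^{-2}1_{\{|z|\le\rho\}}$,
\begin{equation}\label{e46}
\iint g_\sigma(z-z')K_r(z)K_r(z')\,dz\,dz'\le C\sum_\rho\rho^{-2-d}\int\Big(\int_{S_{y,\rho}}K_r\Big)^2dy .
\end{equation}
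Fix $y$ and $\rho$. Put $J=\int_{S_{y,\rho}}K_r$ and $\nu(dz)=1_{S_{y,\rho}}(z)\,x_{C_1r}(z)\,dz$. We have $2=\theta+\ell(1-\theta)$, and $J\le C\la\nu,H_r\ra$ by \eqref{e43}. So H\"older's inequality, \eqref{e45} and Lemma \ref{l5} give
\[
\E[J^2\,|\,\mathsf X]\le\E[J\,|\,\mathsf X]^\theta\,\E[J^\ell\,|\,\mathsf X]^{1-\theta}\le C\delta^\theta\nu(1)^\theta\,\cE^\eps(\nu)^{1-\theta/2}\le C\delta^\theta(\rho\wedge1)^{\theta a'/2}\,\cE^\eps(\nu).
\]
In the last step we used $\omega^\eps_{a'}(z)\ge C^{-1}(\rho\wedge1)^{-a'}$ for $|z|\le2\rho$. Integrating over $y$ produces a factor at most $C\rho^d1_{\{|z-z'|\le2\rho\}}$ inside $\cE^\eps$. Since $\theta a'<4$,
\[
\sum_\rho\rho^{-2}(\rho\wedge1)^{\theta a'/2}1_{\{|z|\le2\rho\}}\,\omega^\eps_{a'}(z)\le C\omega^\eps_{2+\tilde a}(z).
\]
By \eqref{e44} with $s=\tilde a$, the mean of \eqref{e46} is therefore at most $C\delta^\theta r^{-(\tilde a-a)/2}$. Here $(\tilde a-a)/2<\theta<1$. Integration over $r\in[0,\delta]$ gives $C\delta^{1+\vartheta}$.
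\end{proof}

\section{Convergence of the Laplace transform}\label{s5}

\begin{proof}[Proof of Proposition \ref{p2}]
Choose $\Phi\in C_b^2(\R)$ with $\Phi(y)=e^{-y}$ for $y\ge0$. Define $\Psi^\sigma,L^\sigma$ by \eqref{ePL}, and let a bar denote $\E_\delta$. We must compare $\E_\delta\Phi(\Psi^\sigma-L^\sigma)$ for $\sigma=\eps$ and $\sigma=\eta$.

{\it Step 1: replacing $L^\sigma$ by its mean.} Expand $\Phi$ around $\Psi^\sigma-\bar L^\sigma$, and subtract the term $\Phi'(\bar\Psi^\sigma-\bar L^\sigma)(\bar L^\sigma-L^\sigma)$, which has mean zero under $\E_\delta$. This gives
\[
\big|\E_\delta\Phi(\Psi^\sigma-L^\sigma)-\E_\delta\Phi(\Psi^\sigma-\bar L^\sigma)\big|\le C\,\E_\delta\big[|\Psi^\sigma-\bar\Psi^\sigma|\,|L^\sigma-\bar L^\sigma|+|L^\sigma-\bar L^\sigma|^2\big].
\]
By the Cauchy--Schwarz inequality and Lemma \ref{l6}, the mean of the right side is at most $C\delta^{1+\vartheta/3}$.

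{\it Step 2: removing $\sigma$ from the mean.} By \eqref{eU},
\[
\bar L^\sigma=\frac{\beta_\sigma}2\int_0^\delta\big\la\mathsf XP_r,\E_\delta[u_r^2]\big\ra\,dr .
\]
By Lemma \ref{l3}, replacing $u_r$ by $H_r$ costs at most $C\delta^{1+\vartheta}$ in $L^1$. By \eqref{e2pt},
\[
\E_\delta[H_{\delta-t}(x)^2]=\iint p_{t/2}(y-x)\,q^\sigma_t(0,z)\,f(y+\tfrac z2)f(y-\tfrac z2)\,dy\,dz .
\]
Define a quantity that is the same for both values of $\sigma$:
\[
L^*:=\frac b2\int_0^\delta dt\iint(\mathsf XP_{\delta-t/2})(y)\,k_t(z)\,f(y+\tfrac z2)f(y-\tfrac z2)\,dy\,dz .
\]
Lemma \ref{l5} with $s=\delta$ gives
\[
\E|\bar L^\sigma-L^*|\le C\delta^{1+\vartheta}+C\int_0^\delta dt\int\big|\beta_\sigma q_t^\sigma(0,z)-bk_t(z)\big|\,\omega_a^\sigma(z)\,dz .
\]
The inner integral is bounded uniformly in $t$ and $\sigma$, by \eqref{eB} and the normalization of $k_t$. For fixed $t$, Lemma \ref{l4} bounds its integrand by a multiple of $(1+|z|^{-2a})p_{Ct}(z)$. So it tends to $0$ by \eqref{eK}. Thus $\limsup\E|\bar L^\sigma-L^*|\le C\delta^{1+\vartheta}$.

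{\it Step 3: the linear parts.} It remains to show that, for fixed $\delta$,
\begin{equation}\label{e51}
\E\big|\E_\delta\Phi(\Psi^\eps-L^*)-\E_\delta\Phi(\Psi^\eta-L^*)\big|\to0 .
\end{equation}
Given $\mathsf X$ and $f$, the variable $L^*$ is constant. Apply \eqref{eKa} with $\fm(dB)=\int\mathsf X(dx)\Pi_x(dB)f(B_\delta)$. The covariances are $O_\sigma=\int_0^\delta g_\sigma(D_r)\,dr$, and both are at most $\bar O=\int_0^\delta\bar g_\eps(D_r)\,dr$. By Lemmas \ref{l2} and \ref{l5}, the left side of \eqref{e51} is at most
\[
C\int n(z)I(z)\,dz,\qquad I(z):=\Pi_z\big[|O_\eps-O_\eta|\,e^{\bar O}\,(1+|D_\delta|^{-a})\big].
\]
We have $|O_\eps-O_\eta|e^{\bar O}\le Ce^{(\ell-1)\bar O}$. So Lemma \ref{l4} with $\kappa_0=\kappa'$ gives $I\le C_\delta\,\omega^\eps_{a'}$, where $C_\delta$ may depend on $\delta$. The region $|z|\le r\le 1$ thus contributes at most
\[
C_\delta\int_0^r(y+\eps)^{a-a'}y\,dy\le C_\delta\,r^{2+a-a'} .
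\]
For $z\ne0$, the path $D$ avoids the origin, so $O_\eps-O_\eta\to0$ a.s. Also $(\ell-1)\bar O\le\kappa'\int_0^\delta|D_r|^{-2}dr$. Lemma \ref{l4} with $\sigma=0$ and dominated convergence give $I(z)\to0$. On $|z|>r$, the function $I$ is bounded and $n\le\bar n_t$, so this region contributes $o(1)$. Let $r\downarrow0$ and use $a'<a+2$ to get \eqref{e51}.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s6}

This section uses only \eqref{e2pt}, Lemma \ref{l4}, \eqref{eH} and \eqref{eKa}. In \eqref{eP}, we now choose $\theta$ so small that $\kappa'<(d-2)^2/4$ and $a'<2$.

{\it Step 1: branching is negligible.} The conditional moment formulas (cf.\ \cite[Section 3]{FHX}) read
\[
\E_\lambda[Y_T(\phi)\,|\,W]=\int_0^T\la\lambda,Z_{0,t}\phi\ra\,dt,\qquad\E\Var(Y_T(\phi)\,|\,W)=\int_0^Tds\int\E\Big[\Big(\int_s^TZ_{s,t}\phi(x)\,dt\Big)^2\Big]dx .
\]
We have $|\phi|\le Cp_1$. Lemma \ref{l4} with $\sigma=1$ gives $q_t(0,z)\le C(1+t)^ap_{Ct}(z)$. So by \eqref{e2pt},
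\[
\int\big|\E[Z_{0,t}\phi(x)Z_{0,t+r}\phi(x)]\big|\,dx\le C\int q_t(0,z)\,p_{r+2}(z)\,dz\le C(1+t)^a(1+t+r)^{-d/2}.
\]
Since $a<d/2-1$,
\[
\E\Var(Y_T(\phi)\,|\,W)\le CT\int_0^T(1+t)^{a+1-d/2}\,dt=o(T^2).
\]
Put $\eps=T^{-1/2}$ and $\phi_\eps=\eps^{-d}\phi(\cdot/\eps)$. By scaling, $T^{-1}\E_\lambda[Y_T(\phi)\,|\,W]$ has the law of $\Xi^\eps(\phi_\eps)$, where
\[
\Xi^\eps(\psi):=\int_0^1\la\lambda,Z^\eps_{0,t}\psi\ra\,dt .
\]

{\it Step 2: enlarging the test function.} Let $G_s^\eps(z)=\Pi_z\exp\int_0^sg_\eps(D_r)\,dr$. By \eqref{e2pt},
\[
\E[\Xi^\eps(\psi)^2]=\iint\psi(x)\psi(y)R^\eps(x-y)\,dx\,dy,\qquad R^\eps:=2\iint_{0<s<t<1}P_{t-s}G^\eps_s\,ds\,dt .
\]
Define $G_s,R$ in the same way with $\kappa|z|^{-2}$ in place of $g_\eps$, and $R'$ with $\kappa'|z|^{-2}$. We have $G^\eps_s\le G_s\le C(1+|z|^{-a})$, and $G_s^\eps\to G_s$ off the origin. Also $P_{t-s}G_s\le C(t-s)^{-a/2}$, which is integrable because $a<2$. Hence $R$ is bounded and continuous, and $R^\eps\to R$ locally uniformly. Likewise $R'$ is bounded.

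Fix a probability density $\psi\in C_c^+(\R^d)$, and let $\psi_r=r^{-d}\psi(\cdot/r)$. The function $\phi_\eps-\lambda(\phi)\psi_r$ has integral zero, bounded $L^1$ norm and shrinking support. Therefore
\begin{equation}\label{e61}
\lim_{r\downarrow0}\limsup_{\eps\downarrow0}\E\Big[\big(\Xi^\eps(\phi_\eps)-\lambda(\phi)\,\Xi^\eps(\psi_r)\big)^2\Big]=0 .
\end{equation}

{\it Step 3: convergence.} The variable $\Xi^\eps(\psi_r)$ is a chaos over pairs $(t,B)$, with the probability measure
\[
\fm(dt,dB)=1_{[0,1]}(t)\,dt\int dx\,\Pi_x(dB)\,\psi_r(B_t)
\]
and covariance $O_\eps=\int_0^{t\wedge t'}g_\eps(B_s-B'_s)\,ds$. We have $O_\eps\le O:=\kappa\int_0^{t\wedge t'}|B_s-B_s'|^{-2}ds$, and $O_\eps\to O$ a.e. Moreover,
\[
\iint Oe^O\,d\fm\,d\fm\le C\iint e^{(\ell-1)O}\,d\fm\,d\fm\le C\|R'\|_\infty .
\]
By \eqref{eKa} and dominated convergence, $\E\Phi(\Xi^\eps(\psi_r))$ converges for every $\Phi\in C_b^2(\R)$, to a limit that does not depend on $g$. Combined with \eqref{e61}, this shows that $\Xi^\eps(\psi_\eps)$ converges in law to some $\xi$. It also shows that $\Xi^\eps(\phi_\eps)-\lambda(\phi)\Xi^\eps(\psi_\eps)\to0$ in $L^2$ for every $\phi$. This proves the joint convergence.

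By \eqref{eH}, $\|\Xi^\eps(\psi_\eps)\|_\ell^2\le\|R'\|_\infty$. As $\ell>2$, we get $\E\xi=1$ and $\E\xi^2=R(0)$. Since $G_s>1$, we have $1<R(0)<\infty$.

{\it Step 4: positivity.} We use the concentration argument of Talagrand, in the form applied to polymers in \cite{MF}. Represent the noise by a standard Gaussian sequence $\mathsf w$, and write $\Xi(\mathsf w)=\Xi^\eps(\psi_\eps)$. This is the total mass of a chaos measure $\mathsf M$. Let $Q=\iint O_\eps\,d\mathsf M\,d\mathsf M$. Then $\E Q=\iint O_\eps e^{O_\eps}\,d\fm\,d\fm\le C$.

By the Paley--Zygmund and Markov inequalities, the event $\mathcal A=\{\Xi\ge1/2,\ Q\le C_1\}$ has probability at least $1/C$, uniformly in $\eps$. For $\mathsf w\in\mathcal A$ and a square-summable sequence $\mathsf v$, Jensen's inequality gives
\[
\Xi(\mathsf w+\mathsf v)\ge\Xi(\mathsf w)\exp\Big(-\frac{|\mathsf v|\sqrt{Q(\mathsf w)}}{\Xi(\mathsf w)}\Big)\ge\tfrac12e^{-2\sqrt{C_1}\,|\mathsf v|}.
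\]
The Gaussian isoperimetric inequality yields $\P(\Xi<e^{-y})\le Ce^{-y^2/C}$ for $y\geq 0$, uniformly in $\eps$. Hence $\xi>0$ a.s. \qed

\section{Proof of Proposition \ref{p1}}\label{s7}

Let $r=1+2/\sqrt a\in(1,2)$ and $\zeta=ar(r-1)/4$. Then
\[
\frac{1+\zeta}{r-1}=\frac a4+\sqrt a<1+\frac a2 .
\]
Fix $\chi'$ strictly between these two numbers. Choose $\iota>0$ so small that
\begin{equation}\label{e71}
(1-\iota)(r\chi'-\zeta-\iota)>\chi'+1 .
\end{equation}

{\it Step 1.} Write $Z=Z_{0,t}1(0)$. We show that if $d$ is large, then
\begin{equation}\label{e72}
\E[Z^r]\le Ct^{\zeta+\iota},\qquad t\ge1 .
\end{equation}
Let $N=\int_0^t\int p_s(x)W(ds,x)\,dx$. Since $\int p_{2s}(z)|z|^{-2}dz=1/(2s(d-2))$ and $\kappa\le a(d-2)$,
\[
\Var N\le C+\tfrac a2\log t .
\]
Put $S_s=1+|B_s|^2+sd$. By Jensen's inequality, the covariance of $N$ with $\int_0^tW(ds,B_s)$ is
\[
J(B):=\int_0^tP_sg(B_s)\,ds\ge\kappa\int_0^t\frac{ds}{S_s}.
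\]
Let $y=1-r/2$, and let $v>0$ solve $v(d+v)=2y\kappa$. By It\^o's formula, the drift of $S_s^v$ is at most $2v(d+v)S_s^{v-1}$. So $S_t^v\exp(-4y\kappa\int_0^tS_s^{-1}ds)$ is a supermartingale, and $\Pi e^{-4yJ(B)}\le t^{-v}$.

A Gaussian computation, the Cauchy--Schwarz inequality and Lemma \ref{l4} with $\Gamma=2g$ now give
\[
\E[Z^2e^{-2yN}]=e^{2y^2\Var N}\,\Pi\Big[e^{\int_0^tg(B_s-B_s')\,ds-2yJ(B)-2yJ(B')}\Big]\le Ct^{\,ay^2+a(2\kappa)/4-v}.
\]
As $d\to\infty$ with $a$ fixed, $a(2\kappa)\to2a$ and $v\to2ay$. By H\"older's inequality,
\[
\E[Z^r]\le\E[Z^2e^{-2yN}]^{r/2}\,\E[e^{rN}]^y .
\]
The resulting exponent of $t$ tends to
\[
\frac{ar}4\big(1-4y+2y^2+yr\big)=\frac{ar}4(1-2y)=\zeta .
\]
This proves \eqref{e72}.

{\it Step 2.} Let $c=t^{-\chi'}$ and $u_s=U_{0,s}c(0)$. This has the law of the forward solution at time $s$, which is smooth and stationary in space. Apply It\^o's formula to its $j$-th power, $j\geq 2$. The Laplacian term has nonpositive mean by stationarity, so
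\[
\frac d{ds}\E[u_s^j]\le\binom j2g(0)\,\E[u_s^j]-\frac j2\,\E[u_s^j]^{1+1/j}.
\]
Thus all moments of $u_s$ are bounded uniformly in $s\ge0$ and $c\le1$. Next, $u_s\le cZ_{0,s}1(0)$, and $Z_{0,s}1(0)$ is a martingale. So H\"older's inequality, \eqref{e72} and \eqref{e71} give
\[
\sup_{s\le t}\E[u_s^2]\le C\sup_{s\le t}\E[u_s^r]^{1-\iota}\le C(c^rt^{\zeta+\iota})^{1-\iota}=o(c/t).
\]
By \eqref{eF}, $\E u_t\sim c$. Finally,
\[
\P_\mu(X_t\ne0)\ge\E\big[1-e^{-\la\mu,U_{0,t}c\ra}\big]\ge\mu(1)\E u_t-\mu(1)^2\E[u_t^2]\sim\mu(1)\,t^{-\chi'} .
\]
This completes the proof. \qed

\appendix

\section{Proof of Lemma \ref{l1}}\label{app}

Let $D$ have generator $\Delta$ and start from $z\ne0$. By the absolute continuity relation between Bessel laws \cite{Yor},
\[
\Big(\frac{|D_t|}{|z|}\Big)^{-a}\exp\Big(\kappa\int_0^t|D_s|^{-2}ds\Big)
\]
is a martingale. Under the tilted law $\widehat\Pi_z$, the process $|D_{t/2}|$ is a Bessel process of dimension $d-2a>2$. The density involves only the radial part. So under $\widehat\Pi_z$, the angular part is still an independent spherical Brownian motion, run with the clock $2\int_0^t|D_s|^{-2}ds$.

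Let $\pi_t(dz')=|z'|^{-a}k_t(z')\,dz'$. This law is rotation invariant, and its radial part is the law of the same Bessel process started from $0$. The clock tends to infinity a.s., so the conditional law of the angle given the radial path tends to the uniform law in total variation. By Scheff\'e's lemma, the law of $|D_t|/\sqrt t$ converges in total variation as well. Hence
\begin{equation}\label{eA1}
\big\|\widehat\Pi_z(D_t\in\cdot)-\pi_t\big\|_{TV}\to0,\qquad\text{and also}\quad\|\pi_{t-s}-\pi_t\|_{TV}\to0\ \text{ for fixed }s .
\end{equation}

Put $h(z)=\kappa|z|^{-2}-g(z)$, so that $0\le h(z)\le C|z|^{-2-\gamma}$. In the time scale of the clock, $\log|D|$ is a Brownian motion with positive drift. Thus $\int_0^\infty h(D_s)\,ds<\infty$ a.s., and
\[
\psi(z):=|z|^{-a}\,\widehat\Pi_z\Big[e^{-\int_0^\infty h(D_s)ds}\Big]\in\big(0,|z|^{-a}\big].
\]
The Feynman--Kac formula gives
\[
|z'|^{-a}q_t(z,z')\,dz'=|z|^{-a}\,\widehat\Pi_z\Big[e^{-\int_0^th(D_s)ds};\ D_t\in dz'\Big].
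\]
This measure has mass at most $|z|^{-a}$. Replacing $\int_0^t$ by $\int_0^S$ changes it in total variation by at most $|z|^{-a}\widehat\Pi_z[1\wedge\int_S^\infty h(D_s)ds]$, which tends to $0$ as $S\to\infty$. The Markov property at time $S$ and \eqref{eA1} then show that its distance to $\psi(z)\pi_t$ tends to $0$ as $t\to\infty$.

Finally, $q_t(0,\cdot)=\int q_1(0,z)\,q_{t-1}(z,\cdot)\,dz$ and $q_1(0,z)\le Cp_2(z)$. Dominated convergence proves the lemma with
\[
c_g=\int q_1(0,z)\,\psi(z)\,dz\in(0,\infty).
\]
\qed

\end{document}
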